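\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{ass}{Assumption}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\title{Minimax estimation under exclusion restrictions\\ in clustered linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately a coefficient can be estimated in a clustered linear regression when only some correlations between regressors and errors are ruled out. For every pattern of exclusion restrictions, every matrix of controls, and every convex class of regressor covariances, one concave program gives the minimax error over all estimators, up to constants that do not depend on the design. Its solution is a linear internal instrument. With cluster fixed effects, an exactly valid instrument that is relevant for every regressor process exists if and only if the graph of exclusion restrictions has a directed cycle. Under a leverage condition on any further controls, the number of observations covered by disjoint cycles is the effective sample size of such instruments. Weak exogeneity has no cycles, and there the minimax error is of order $1/T+1/\sqrt{NT}$. A new closed-form estimator attains this rate, while the within estimator can have bias of order $1/\sqrt{T}$.

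\bigskip\noindent
\textsc{Keywords:} internal instruments, minimax estimation, weak identification, Nickell bias, interference, many controls

\bigskip\noindent
\textsc{JEL Codes:} C13, C23, C26
\end{abstract}

\section{Introduction}

In a panel with feedback, or in a village with spillovers, a researcher can argue that an error is uncorrelated with some of the regressors in its cluster, but not with all of them. Removing fixed effects mixes the two kinds of observations and biases least squares. \citet{MSJ}, henceforth MSJ, give a general treatment of this problem. The researcher lists the regressor--error pairs that are believed to be uncorrelated. The coefficient is then estimated with an internal instrument, a linear transformation $A'x$ of the regressor that is orthogonal to the controls and uses only the listed pairs. MSJ show that a particular matrix $A^*$ is best in this class when the regressors are uncorrelated and the errors are homoskedastic, and they read $\tr(A^*)$ as an effective sample size.

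That analysis leaves open what the restrictions themselves can deliver. Independence across clusters generates many nonlinear moment conditions, as MSJ point out, and a slightly biased estimator might beat all correctly centered ones. Internal instruments can also be weak. It has not been known which patterns of restrictions allow weakness to be avoided, or what accuracy remains when it cannot be avoided. This paper answers these questions.

Our first result gives the minimax error for every design. We define a number $\I$ as the value of a concave program. No estimator has a worst-case error of smaller order than $\I^{-1/2}$, and the linear internal instrument that solves the program attains this order. The bounds hold in finite samples, with no condition on cluster sizes, leverages, or the number of controls. The lower bound holds even if the errors are known to be i.i.d.\ Gaussian with known variance. For a known distribution of the regressor we also obtain the exact efficiency bound. It shows that, in the benchmark case of MSJ, no estimator of any kind has a larger effective sample size than $\tr(A^*)$.

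Our second result describes when weak identification is avoidable. Draw an arrow from observation $k$ to another observation $\ell$ in its cluster if $x_k$ is assumed to be uncorrelated with $e_\ell$. With cluster fixed effects, a valid instrument that is relevant for every regressor process exists exactly when this graph contains a directed cycle. The information that such instruments can guarantee is, up to a factor of eight, the largest number $\nu$ of observations covered by disjoint cycles. The characterization survives, with a larger constant, when many further controls with moderate leverage are included.

Our third result concerns weak exogeneity, the leading pattern without cycles. In a balanced panel the minimax error is of order $1/T+1/\sqrt{NT}$. Thus the order of the bias found by \citet{Nickell} is a limit on all procedures, and no bias correction removes it uniformly over predetermined regressors. Neither the within estimator nor any correctly centered internal instrument attains this limit. We give a closed-form estimator that does, and the result extends to unbalanced panels.

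The paper builds on three literatures. Efficiency bounds for i.i.d.\ data are due to \citet{Ch87}, to \citet{Ch92} for sequential moment restrictions, and to \citet{HP} for non-nested conditioning sets. Our bounds allow heterogeneous clusters of any size and a number of controls proportional to the sample size. The idea of solving a minimax problem by convex duality comes from \citet{Donoho} and \citet{AK}; see \citet{JN} for quadratic statistics. \citet{AWZ} use the duality between the spectral and nuclear norms to control bias in panels, as we do, in a model with strictly exogenous regressors. Here the unknown nuisance is the correlation between regressors and errors, and the first stage is unknown as well.

The third literature is on dynamic panels. It is classical that the instruments of \citet{AB} fail for a random walk; see \citet{BB} and \citet{BK}. Our least favorable regressor extends this example to arbitrary graphs. \citet{HanP} obtain strong instruments at a unit root in a stationary-start autoregression, and \citet{ALZ} give identification-robust intervals under serially uncorrelated errors. \citet{Everaert} and \citet{Juodis} use backward means of the regressor and accept some bias in exchange for precision. Our panel instrument also contains a backward mean, but its weights are different and it carries a guarantee over all regressor processes.

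Section~\ref{sec:setup} states the model and summarizes the results. Section~\ref{sec:minimax} contains the minimax theorem and the efficiency bound, Section~\ref{sec:cycles} the characterization by cycles, and Section~\ref{sec:weak} the results for weak exogeneity. All proofs are in the Appendix.

\paragraph{Notation.} For matrices, $\langle A,B\rangle=\tr(A'B)$, and $\|A\|$, $\|A\|_F$, $\|A\|_*$ are the spectral, Frobenius, and nuclear norms. We write $A\preceq B$ if $B-A$ is positive semidefinite. Blocks always refer to clusters, and $\Phi$ is the standard normal distribution function.

\section{Setup and main results}\label{sec:setup}

We observe $x,y\in\R^n$ satisfying
\begin{equation}\label{eq:model}
y=x\beta+W\delta+e .
\end{equation}
The scalar $\beta$ is of interest, and $\delta\in\R^K$ is unrestricted. The matrix $W$ is non-random with rank $K<n$, and $M=I-W(W'W)^{-1}W'$. The observations form $N$ clusters of sizes $T_1,\dots,T_N$, with $\bar T=\max_iT_i$. We write $x_i,e_i$ for the subvectors of cluster $i$, and $x_k,e_\ell$ for single observations.

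The researcher declares each ordered pair $(k,\ell)$ of observations to be \emph{valid} or \emph{free}. All pairs $(k,k)$, and all pairs from different clusters, are valid. The valid pairs are the ones in the exclusion matrix $\mathcal E$ of MSJ.

\begin{ass}\label{ass:excl}
The vectors $(x_i,e_i)$ are independent across clusters, $\E[e]=0$, and $\E[x_ke_\ell]=0$ for every valid pair $(k,\ell)$.
\end{ass}

\begin{ass}\label{ass:mom}
(i) $\V(e)\preceq\sigma^2I$. (ii) For each $i$, $(x_i-\E x_i,\,e_i)$ is a linear function of a vector $\xi_i$. The $\xi_i$ are independent, have mean zero and identity covariance, and satisfy $\V(\xi_i'C\xi_i)\le\kappa\|C\|_F^2$ for all matrices $C$, where $\kappa\ge2$.
\end{ass}

Part (i) allows heteroskedasticity and correlation within clusters. Part (ii) holds with $\kappa=2$ for Gaussian data. It also holds for linear processes whose independent innovations have bounded kurtosis, and for clusters of bounded size whose standardized data have bounded fourth moments. None of our estimators depends on $\sigma$ or $\kappa$.

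Knowledge of the first stage is described by two sets. Let $\lambda=\E[x]$ and $\Omega=\V(x)$. We assume $\Omega\in\mathcal S$, where $\mathcal S$ is a nonempty convex set of block-diagonal matrices, each satisfying $\Omega\succeq I$. After rescaling $x$, the last condition says only that the regressor has some idiosyncratic variation. We also assume $\lambda\in\mathcal L$, where $\mathcal L$ is $\{0\}$, $\spn(W)$, or $\R^n$. These choices correspond to a centered regressor, a correctly specified treatment equation, and an unrestricted mean. Let $\mathcal F$ be the set of all distributions of $(x,y)$ that satisfy \eqref{eq:model}, Assumptions~\ref{ass:excl} and~\ref{ass:mom}, and these two restrictions.

An $n\times n$ matrix $A$ with $AW=0$ defines the estimator
\[
\hat\beta^A=\frac{x'Ay}{x'Ax}=\beta+\frac{x'Ae}{x'Ax}.
\]
Let $\mathcal A$ be the set of such matrices that vanish on all free pairs. These give the \emph{correctly centered} estimators of MSJ, for which $\E[x'Ae]=0$. Their default is $A^*=\arg\min_{A\in\mathcal A}\|I-A\|_F$. Let $\mathcal B$ be the space of matrices that vanish on all valid pairs. Its elements are block-diagonal, and $\E[xe']\in\mathcal B$.

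\begin{example}[Interference]\label{ex:int}
A pair of distinct units in a cluster is free if the units are friends or close neighbors, and valid otherwise.\qed
\end{example}

\begin{example}[Weak exogeneity]\label{ex:weak}
Cluster $i$ is a time series, and $\E[x_{is}e_{it}]=0$ is imposed only for $s\le t$.\qed
\end{example}

\begin{example}[Feedback of limited duration]\label{ex:lim}
As in Example~\ref{ex:weak}, but shocks move the regressor for at most $p$ periods, in the spirit of \citet{MS}. Then $\E[x_{is}e_{it}]=0$ also holds for $s>t+p$.\qed
\end{example}

\subsection{Summary of the results and recipes}

Theorem~\ref{thm:minimax} shows that the minimax error over $\mathcal F$ is of order $\sigma/\sqrt{\I}$, with $\I$ defined in \eqref{eq:program} below. It leads to three recipes for a researcher who knows little about the first stage.

For general controls, add one constraint to the problem that defines $A^*$:
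\begin{equation}\label{eq:robust}
A^\circ=\arg\min\big\{\|I-A\|_F:\ A\in\mathcal A,\ \|I-A\|\le1\big\}.
\end{equation}
The denominator $x'A^\circ x$ is never negative, and its mean is at least $\tr(A^\circ)$ for every regressor process with $\Omega\succeq I$.

When the controls are cluster fixed effects, find a permutation $\pi$ of each cluster such that every pair $(k,\pi(k))$ is valid and as many observations as possible are moved. This is an assignment problem. Then use
\begin{equation}\label{eq:cycle}
\hat\beta^{\mathrm{cyc}}=\frac{\sum_kx_k(y_k-y_{\pi(k)})}{\sum_kx_k(x_k-x_{\pi(k)})}.
\end{equation}
The denominator equals $\frac12\sum_k(x_k-x_{\pi(k)})^2$.

Under weak exogeneity only the identity permutation is available. In that case run the fixed effects IV regression with the instrument
\begin{equation}\label{eq:z}
z_{it}=\frac{1}{T_i^2}\Big\{(t-1)^2(x_{it}-x_{i,t-1})+\sum_{s<t}(x_{it}-x_{is})\Big\},\qquad z_{i1}=0,
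\end{equation}
after dropping the shortest panels as described in Section~\ref{sec:weak}.

\section{Minimax estimators}\label{sec:minimax}

\subsection{The optimization problem}

We enlarge the class of MSJ by letting $A$ load on free pairs and charging for the resulting bias. A second matrix $\Gamma$ records these loadings.

\begin{definition}\label{def:feas}
A pair of $n\times n$ matrices $(A,\Gamma)$ is \emph{feasible} if
\begin{enumerate}[label=(\alph*),nosep]
\item $AW=0$;
\item $\Gamma_{k\ell}=A_{k\ell}$ for every free pair $(k,\ell)$;
\item $\|\lambda-A'\lambda\|\le\|\lambda\|$ for every $\lambda\in\mathcal L$.
\end{enumerate}
\end{definition}

Define
\begin{equation}\label{eq:program}
J(A,\Gamma)=\inf_{\Omega\in\mathcal S}\Big\{2\tr(A\Omega)-\|\Omega^{1/2}A\|_F^2-\|\Omega^{1/2}\Gamma\|_*^2\Big\},
\qquad
\I=\sup_{(A,\Gamma)\text{ feasible}}J(A,\Gamma).
\end{equation}
The three terms measure the strength of the first stage, the variance of $x'Ae$, and its squared worst-case bias. The objective is concave and the constraints are convex. Let $\I_0\le\I$ be the value of the program when $\Gamma=0$ is imposed, so that $A\in\mathcal A$.

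\begin{thm}\label{thm:minimax}
The supremum in \eqref{eq:program} is attained, and $\I\ge1/2$.
\begin{enumerate}[label=(\roman*)]
\item For every estimator $\hat\beta$ there is an $F\in\mathcal F$ under which $(x,e)$ is Gaussian, $e\sim N(0,\sigma^2I)$, and
\[
P_F\Big(|\hat\beta-\beta|\ge\frac{\sigma}{2\sqrt{\I}}\Big)\ge\frac14 .
\]
\item Let $(A,\Gamma)$ be feasible with $J=J(A,\Gamma)>0$, for instance a maximizer with $J=\I$. For every $F\in\mathcal F$ we have $\mu=\E[x'Ax]\ge J/2$, and for all $r>0$,
\begin{equation}\label{eq:upper}
P_F\Big(|\hat\beta^A-\beta|>\frac{r\sigma}{\sqrt J}\Big)\le\frac{8\kappa}{r^2}+\frac{64\kappa\|\Omega\|}{J}.
\end{equation}
If $A$ is block-diagonal and $A+A'\succeq0$, the last term can be replaced by $16\kappa\max_i\mu_i/\mu$, where $\mu_i=\E[x_i'A_{ii}x_i]$. If $x$ has a log-concave density, the whole right side can be replaced by $C\kappa r^{-2/5}$ with an absolute constant $C$.
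\end{enumerate}
\end{thm}

For Gaussian data, the minimax error at any fixed confidence level above $3/4$ is therefore of exact order $\sigma/\sqrt\I$ in every design. For general data the same holds once $\I$ is large relative to $\|\Omega\|$. In particular, if $\sigma$, $\kappa$ and $\mathcal S$ are bounded along a sequence of designs, with $\sigma$ fixed, then $\beta$ can be estimated uniformly consistently if and only if $\I\to\infty$.

Under the distribution in part (i), each error is independent of the vector formed by all other errors and all regressors that are validly paired with it. So the rate cannot be improved by conditional moment restrictions, by restrictions on the error covariances, or by higher-order $U$-statistics across clusters.

The two parts of the theorem are linked by the following duality.

\begin{lemma}\label{lem:dual}
Let $\Theta$ be the set of triples $\theta=(\Omega,\Lambda,B)$ with $\Omega\in\mathcal S$, $B\in\mathcal B$, and $\Lambda\succeq0$ with range in $\mathcal L$. With $S=\Omega+\Lambda$, put
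\[
D(\theta)=\|S^{-1/2}(S-B)M\|_F^2,\qquad R(\theta)=\|\Omega^{-1/2}B\|^2 .
\]
Then $\I=\inf_\Theta(D+R)$, the supremum in \eqref{eq:program} is attained, and $\I_0\le\inf_\Theta D$.
\end{lemma}

To read the lemma, think of $B$ as the covariance between $x$ and a component of $x$ that can be relabeled as error without violating any exclusion restriction. Then $D$ is the variation in $x$ that is explained neither by this component nor by the controls. The term $R$ limits how much can be relabeled when the error variance is bounded.

\paragraph{Relation to the estimators of MSJ.} Take $\mathcal S=\{I\}$ and $\Gamma=0$, so that $J=n-\|I-A\|_F^2$. If $\mathcal L=\{0\}$, the maximizer is $A^*$ and $\I_0=\tr(A^*)$. If $\mathcal L=\spn(W)$, condition (c) becomes $W'A=0$, and the maximizer is the doubly robust matrix of MSJ. If $\mathcal L=\R^n$, condition (c) becomes $\|I-A\|\le1$, and the maximizer is $A^\circ$ from \eqref{eq:robust}. Since $\|I-A\|\le1$ means $A+A'-AA'\succeq0$, the same $A^\circ$ is then optimal among correctly centered matrices for every $\mathcal S$ that contains $I$. The next example shows that the extra constraint matters.

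\begin{example}[An irrelevant leave-out instrument]
Take clusters of three units with fixed effects, where units 1 and 3 interfere with each other. The rows of each block of $A^*$ are $(\frac12,-\frac12,0)$, $(-\frac13,\frac23,-\frac13)$, and $(0,-\frac12,\frac12)$. If $x_i\sim N((7,8,7)',I)$, then $\E[x'A^*x]=N(\frac53-\frac53)=0$. Yet \eqref{eq:cycle}, with $\pi$ swapping units 1 and 2, is $\sqrt N$-consistent.\qed
\end{example}

Correct centering can also be too demanding. Take $N$ clusters of size $T$ with fixed effects, $\mathcal S=\{I\}$, $\mathcal L=\{0\}$, and no valid pairs within a cluster except $(k,k)$. Then $\mathcal A$ contains no block-diagonal matrix but zero, and $\I_0=0$. However, $A=cM$ with $\Gamma=-c(I-M)$ is feasible, and the best $c$ gives $J=N(T-1)^2/(N+T-1)$. Hence $\beta$ is consistently estimable when $T\to\infty$.

\subsection{The exact efficiency bound}

Now fix any distribution of $x$ with independent clusters, for example a Bernoulli design. Let $B$ minimize $\|\Omega^{-1/2}(\Omega-B)M\|_F$ over $\mathcal B$, and define
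\[
g=B'\Omega^{-1}(x-\lambda),\qquad z=M(x-g),\qquad \I_x=\E\|z\|^2,\qquad R_x=\|\V(g)\|.
\]
Let $\mathcal G_h$ be the family of models \eqref{eq:model} with this distribution of $x$, with $|\beta|\le h$ and $\delta\in\R^K$, and with $e=u-\beta g$, where $u\sim N(0,\sigma^2I)$ is independent of $x$. Every member satisfies Assumption~\ref{ass:excl}, and $\|\V(e)-\sigma^2I\|\le h^2R_x$.

\begin{thm}\label{thm:eff}
\begin{enumerate}[label=(\roman*)]
\item For every estimator $\hat\beta$ and all $r,h>0$,
\[
\inf_{F\in\mathcal G_h}P_F(|\hat\beta-\beta|\le r)\le 2\Phi\big(r\sqrt{\I_x}/\sigma\big)-1+r/h .
\]
\item We have $z=M\lambda+A_\Omega'(x-\lambda)$ for a matrix $A_\Omega\in\mathcal A$. Suppose $x$ satisfies Assumption~\ref{ass:mom}(ii) with fixed $\kappa$, $(\|\Omega\|+R_x)/\I_x\to0$, and $h^2R_x\to0$. Then $\sqrt{\I_x}\,(z'y/z'x-\beta)$ converges to $N(0,\sigma^2)$ uniformly over $\mathcal G_h$.
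\end{enumerate}
\end{thm}

If $R_x/\I_x\to0$, we can choose $h$ with $h^2R_x\to0$ and $h^2\I_x\to\infty$. The family $\mathcal G_h$ then shrinks toward strict exogeneity and homoskedasticity, and the two parts match. So $\sigma^2/\I_x$ is the local asymptotic minimax variance.

When $\lambda=0$ and $\Omega=I$, we have $A_\Omega=A^*$ and $\I_x=\tr(A^*)$. Under their balanced design assumption, MSJ show that $R_x=\|B\|^2=O(\bar T^2)$ in the proof of their Lemma 7. Their estimator is then efficient among all estimators whenever $\bar T^2/\tr(A^*)\to0$, and the loss of $n-K-\tr(A^*)$ observations relative to strict exogeneity cannot be recovered.

\section{Cycles and weak identification}\label{sec:cycles}

This section evaluates $\I$ when the regressor process is largely unknown. Call $\mathcal S$ \emph{rich} if it contains every block-diagonal $\Omega$ with $I\preceq\Omega\preceq8\bar T^2I$.

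Call a permutation $\pi$ \emph{admissible} if it maps each cluster to itself and every pair $(k,\pi(k))$ is valid. Let $\nu(\pi)$ be the number of observations that it moves, and let $\nu=\max_\pi\nu(\pi)$. Equivalently, draw an arrow $k\to\ell$ for each valid pair of distinct observations in the same cluster. Then $\nu=\sum_i\nu_i$, where $\nu_i$ is the largest number of observations in cluster $i$ that can be covered by disjoint directed cycles.

Let $\Pi$ be the matrix with $\Pi_{k,\pi(k)}=1$ and zeros elsewhere, and put $L=(I-\Pi)/2$. Then \eqref{eq:cycle} is $\hat\beta^L$. To handle further controls, demean each column of $W$ within the cycles of $\pi$, counting fixed points as cycles. Let the columns of $\tilde W$ be a basis for the span of the results, and let $\tilde W_i$ be its rows in cluster $i$. Define the leverage
\[
\varepsilon(\pi)=\max_i\big\|\tilde W_i(\tilde W'L'L\tilde W)^{-1}\tilde W_i'\big\|,
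\]
with $\varepsilon(\pi)=0$ if the demeaned controls all vanish. If $\pi$ only swaps pairs, this is the largest cluster leverage in the pair-differenced regression.

\begin{thm}\label{thm:cycles}
Suppose that $\spn(W)$ contains the cluster indicators and that $\mathcal S$ is rich. Let $\mathcal L$ be any of the three choices.
\begin{enumerate}[label=(\roman*)]
\item $\I_0\le4\nu$ and $\I\le4\nu+8\bar T^2$. If $\nu=0$, there is a Gaussian regressor with $\lambda=0$ and $\Omega\in\mathcal S$ such that $\E[x'Ax]=0$ for every $A\in\mathcal A$.
\item If $W$ contains only the cluster indicators, then $(L,0)$ is feasible and $J(L,0)\ge\nu(\pi)/2$ for every admissible $\pi$. Hence $\nu/2\le\I_0\le4\nu$.
\item For general $W$, $\I_0\ge3\nu(\pi)/16$ for every admissible $\pi$ with $\varepsilon(\pi)\le1/8$.
\end{enumerate}
\end{thm}

Suppose that the leverage condition holds for a maximizing $\pi$. When leverage is spread evenly, this allows the number of further controls to be a fixed fraction of $N$. If $\nu\ge\bar T^2$, the minimax error is of order $\sigma/\sqrt\nu$ and is attained by a correctly centered estimator. If cluster sizes and $\mathcal S$ are bounded, then \emph{$\beta$ is uniformly consistently estimable if and only if the number of clusters that contain a directed cycle diverges}.

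In Example~\ref{ex:int}, any two units of a cluster that do not interfere form a cycle, so weak identification is avoidable. In Example~\ref{ex:weak} all arrows point forward in time and $\nu=0$, so it is not avoidable. In Example~\ref{ex:lim} with $T_i\ge p+2$, the cycle $1\to2\to\dots\to T_i\to1$ covers the whole cluster. Indeed, adding the single restriction $\E[x_{iT_i}e_{i1}]=0$ to weak exogeneity raises $\nu$ from $0$ to $n$, provided all $T_i\ge2$.

Part (i) rests on a regressor that is built from a random walk. The position of each observation along the walk is given by the dual solution of the assignment problem.

\begin{lemma}\label{lem:walk}
For each cluster $i$ there are jointly Gaussian mean-zero vectors $x_i,g_i$ and a scalar $\alpha_i$ such that $\E[x_kg_\ell]=0$ for all valid pairs in the cluster, and
\[
I\preceq\V(x_i)\preceq8T_i^2I,\qquad \|\V(g_i)\|\le8T_i^2,\qquad \E\|x_i-g_i-\alpha_i\one\|^2\le4\nu_i .
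\]
\end{lemma}

\paragraph{Inference.} The proof of Theorem~\ref{thm:minimax} shows that $x'Ax/\E[x'Ax]\to1$ in probability whenever the last term in \eqref{eq:upper}, or its block-diagonal replacement, vanishes. Theorem 2 of MSJ gives conditions for asymptotic normality of $x'Ae$ with a general matrix $A$. When both apply to $A^\circ$ or $L$, the estimator itself is asymptotically normal and centered at $\beta$.

\section{Weak exogeneity}\label{sec:weak}

Consider Example~\ref{ex:weak} with cluster fixed effects as the only controls. Let
\[
n_m=\sum_{i:\,T_i\ge m}T_i,\qquad \tau=\max\{m\in\mathbb N:\ m^2\le n_m\}.
\]
In a balanced panel, $\tau=\min\{T,\lfloor\sqrt{NT}\rfloor\}$. With $z_{it}$ from \eqref{eq:z}, define
\begin{equation}\label{eq:panel}
\hat\beta^{z}=\frac{\sum_{i:\,T_i\ge\tau}\sum_tz_{it}(y_{it}-\bar y_i)}{\sum_{i:\,T_i\ge\tau}\sum_tz_{it}(x_{it}-\bar x_i)} .
\end{equation}

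\begin{thm}\label{thm:nickell}
Suppose that $\mathcal S$ is rich and $\tau\ge2$. Let $\mathcal L$ be any of the three choices. Then
\[
\tau^2/64\le\I\le11\tau^2 .
\]
Moreover, $\hat\beta^z=\hat\beta^A$ for a feasible pair $(A,\Gamma)$ with $J(A,\Gamma)\ge\tau^2/64$, where $A$ is block-diagonal and $A+A'\succeq0$.
\end{thm}

By Theorem~\ref{thm:minimax}, the minimax error is of order $\sigma/\tau$. In a balanced panel this is
\[
\sigma\Big(\frac1T+\frac1{\sqrt{NT}}\Big).
\]
The estimator $\hat\beta^z$ attains it for every regressor process with $\Omega\succeq I$, provided that no cluster dominates the expected denominator or that $x$ is Gaussian. Unit roots, trends, and level shifts are all allowed. The lower bound holds for i.i.d.\ Gaussian errors that are independent of current and past regressors, and it does not improve as $N\to\infty$.

The weights in \eqref{eq:z} are chosen so that two identities hold for every sequence $x_{i1},\dots,x_{iT_i}$:
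\begin{equation}\label{eq:ident}
\begin{gathered}
\sum_tz_{it}=x_{iT_i}-\bar x_i,\\
\sum_tz_{it}(x_{it}-\bar x_i)=\frac12\sum_{t\ge2}\Big(\frac{t-1}{T_i}\Big)^2(x_{it}-x_{i,t-1})^2+\frac12(x_{iT_i}-\bar x_i)^2 .
\end{gathered}
\end{equation}
The second shows that the first stage is a sum of squares. The first shows that the only source of bias is the product $(x_{iT_i}-\bar x_i)\bar e_i$, and the square of its first factor is part of the first stage.

The familiar estimators do not attain the rate. By Theorem~\ref{thm:cycles}(i), a single regressor process makes all correctly centered internal instruments irrelevant, including those of \citet{AB}. The next example deals with least squares.

\begin{example}[Selection on past outcomes]
Let $T$ be even, let $e_{it}\sim N(0,\sigma^2)$ and $\eta_{it}\sim N(0,1)$ be independent, and put
\[
x_{it}=\eta_{it}+1\{t>T/2\}\,\frac{\sqrt{2/T}}{\sigma}\sum_{s\le T/2}e_{is}.
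\]
The regressor is weakly exogenous, with variance at most 2. In each cluster, $\E[x_i'M_{ii}e_i]=-\sigma\sqrt{T/8}$ and $\E[x_i'M_{ii}x_i]=5T/4-1$. As $N\to\infty$, the within estimator has an inconsistency larger than $\sigma/(4\sqrt T)$ in absolute value, while that of $\hat\beta^z$ is $O(\sigma/T)$.\qed
\end{example}

\paragraph{Discussion.} The bounds describe the worst case over $\mathcal F$. At a regressor process that is far from a martingale, a correctly centered estimator can be much more accurate than $\hat\beta^z$. Such knowledge can be used by choosing a smaller $\mathcal S$, but we do not study how to learn $\mathcal S$ from the data. The lower bounds do not use any special link between $x$ and $y$, such as $x_{it}=y_{i,t-1}$, and they let $\delta$ range over $\R^K$. For estimators that are unchanged when $Wd$ is added to $y$, they also hold at $\delta=0$. Finally, $\hat\beta^z$ is biased, so a confidence interval around it must allow for the bias bound \eqref{eq:bias} in the Appendix.

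\appendix
\section{Appendix}

Throughout, $v=x-\lambda$, $A_s=(A+A')/2$, and $\xi$ stacks the vectors $\xi_i$ of Assumption~\ref{ass:mom}.

\begin{lemma}\label{lem:var}
Suppose Assumption~\ref{ass:mom}(ii) holds.
\begin{enumerate}[label=(\roman*),nosep]
\item If $z$ is affine in $\xi$ and $w$ is linear in $\xi$, then $\V(z'w)\le2\kappa\|\V(w)\|\,\E\|z\|^2$.
\item If $A_s\succeq0$, then $\V(x'Ax)\le4\kappa\varrho\,\E[x'Ax]$, where $\varrho=\|\Omega^{1/2}A_s\Omega^{1/2}\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By independence across clusters and $\kappa\ge2$, for any $C$,
\[
\V(\xi'C\xi)=\sum_i\V(\xi_i'C_{ii}\xi_i)+\sum_{i<j}\|C_{ij}+C_{ji}'\|_F^2\le\kappa\|C\|_F^2 .
\]
For (i), write $z=a+P\xi$ and $w=Q\xi$. Then
\[
\V(z'w)\le2\|Q'a\|^2+2\kappa\|P'Q\|_F^2\le2\kappa\|Q\|^2(\|a\|^2+\|P\|_F^2).
\]
For (ii), $x'Ax=\lambda'A_s\lambda+2\lambda'A_sv+v'A_sv$, so
\[
\V(x'Ax)\le8\lambda'A_s\Omega A_s\lambda+2\kappa\|\Omega^{1/2}A_s\Omega^{1/2}\|_F^2\le8\varrho\,\lambda'A_s\lambda+2\kappa\varrho\tr(A_s\Omega).
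\]
The right side is at most $4\kappa\varrho\,\E[x'Ax]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
For $\theta\in\Theta$ and $(A,\Gamma)$ in the linear space $\mathcal D=\{(A,\Gamma):AW=0\}$, define
\[
\Psi(\theta;A,\Gamma)=\Big[2\langle A,S-B\rangle-\|S^{1/2}A\|_F^2\Big]+\Big[2\langle\Gamma,B\rangle-\|\Omega^{1/2}\Gamma\|_*^2\Big].
\]
The matrix $Y=S^{1/2}A$ ranges over all $Y$ with $Y=YM$, so the maximum of the first bracket is $D(\theta)$. The spectral and nuclear norms are dual, so the maximum of the second bracket is $R(\theta)$. Thus $\max_{\mathcal D}\Psi(\theta;\cdot)=D(\theta)+R(\theta)$. Rearranging gives
\begin{equation}\label{eq:lag}
\Psi=\Big\{2\tr(A\Omega)-\|\Omega^{1/2}A\|_F^2-\|\Omega^{1/2}\Gamma\|_*^2\Big\}+\big\langle\Lambda,A+A'-AA'\big\rangle+2\langle\Gamma-A,B\rangle .
\end{equation}
Condition (c) of Definition~\ref{def:feas} says that $\lambda'(A+A'-AA')\lambda\ge0$ on $\mathcal L$. So for a feasible pair the second term in \eqref{eq:lag} is nonnegative and the third is zero. Therefore $J(A,\Gamma)\le\Psi\le D+R$ for every $\theta$. If $\Gamma=0$, the second bracket vanishes and $J\le D$. This proves $\I\le\inf(D+R)$ and $\I_0\le\inf D$.

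For the converse, let $\phi=\inf(D+R)\ge0$. The function $\Psi$ is continuous, and it is concave in $(A,\Gamma)$. It is convex in $\theta$ by \eqref{eq:lag}, because
\[
\|\Omega^{1/2}\Gamma\|_*^2=\inf\{\tr(\Gamma'\Omega\Gamma H^{-1}):\ H\succ0,\ \tr H=1\}
\]
is an infimum of linear functions of $\Omega$. Since $S\succeq\Omega\succeq I$,
\[
\Psi\le2\|A\|_F\|S-B\|_F-\|A\|_F^2+2\|\Gamma\|_F\|B\|_F-\|\Gamma\|_F^2 .
\]
Hence the sets $\mathcal K_\theta=\{(A,\Gamma)\in\mathcal D:\Psi(\theta;A,\Gamma)\ge\phi\}$ are compact, and they are uniformly bounded when $\theta$ ranges over a compact set. Each contains the maximizers of $\Psi(\theta;\cdot)$.

Take finitely many points of $\Theta$, let $\mathcal P$ be their convex hull, and let $\mathcal K\subset\mathcal D$ be a closed ball containing $\mathcal K_\theta$ for all $\theta\in\mathcal P$. For a continuous convex--concave function on compact convex sets, the minimum and maximum can be exchanged \citep{Sion}. Thus
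\[
\max_{\mathcal K}\min_{\mathcal P}\Psi=\min_{\mathcal P}\max_{\mathcal K}\Psi=\min_{\mathcal P}(D+R)\ge\phi .
\]
So the compact sets $\mathcal K_\theta$ have the finite intersection property, and some $(A,\Gamma)$ belongs to all of them. In \eqref{eq:lag}, letting $B$ range over the linear space $\mathcal B$ forces (b). Letting $\Lambda=c\lambda\lambda'$ with $c\to\infty$ forces (c). Setting $\Lambda=0$ then gives $J(A,\Gamma)\ge\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
Attainment is part of Lemma~\ref{lem:dual}. For a unit vector $m$ with $Mm=m$ and any $\theta$,
\[
1\le\|S^{1/2}m\|\le\|S^{-1/2}(S-B)m\|+\|S^{-1/2}Bm\|\le\sqrt D+\sqrt R .
\]
Hence $\I\ge1/2$.

\textbf{Part (i).} Choose $\theta=(\Omega,\Lambda,B)$ with $D+R\le1.1\,\I$, and put $h=\sigma/(2\sqrt\I)$. Then $\sigma_0^2=\sigma^2-h^2R\ge0.725\,\sigma^2$. For $\beta\in\{-h,h\}$, $\lambda\in\mathcal L$ and $\delta\in\R^K$, let $x=\lambda+v$, where
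\[
\begin{pmatrix}v\\e\end{pmatrix}\sim N\left(0,\begin{pmatrix}\Omega&-\beta B\\-\beta B'&\sigma^2I\end{pmatrix}\right).
\]
The covariance matrix is positive definite because $h^2B'\Omega^{-1}B\preceq h^2R\,I\prec\sigma^2I$. Both $\Omega$ and $B$ are block-diagonal, so the clusters are independent. Since $B\in\mathcal B$, each of these distributions lies in $\mathcal F$.

Draw $\lambda\sim N(0,\Lambda)$ and $\delta\sim N(0,\rho^2I)$ independently of each other and of $(v,e)$. Let $P_\pm$ be the resulting distributions of $(x,y)$ for $\beta=\pm h$. Under both, $x\sim N(0,S)$. Given $x$, the outcome is Gaussian with mean $\pm h\,m(x)$, where $m(x)=(S-B)'S^{-1}x$. Its conditional covariance is the same under both signs:
\[
\sigma^2I-h^2B'S^{-1}B+\rho^2WW'\ \succeq\ \Sigma_\rho=\sigma_0^2I+\rho^2WW' .
\]
Two Gaussian laws with means $\pm a$ and common covariance $\Sigma$ have total variation distance $2\Phi(\sqrt{a'\Sigma^{-1}a})-1\le\sqrt{2a'\Sigma^{-1}a/\pi}$. As $\rho\to\infty$, $\Sigma_\rho^{-1}\to M/\sigma_0^2$, and $\E\|Mm(x)\|^2=D$. By Jensen's inequality,
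\[
\limsup_{\rho\to\infty}\mathrm{TV}(P_+,P_-)\le\frac{h}{\sigma_0}\sqrt{\frac{2D}{\pi}}\le\frac12\sqrt{\frac{2.2}{0.725\,\pi}}<\frac12 .
\]
The events $\{|\hat\beta-h|<h\}$ and $\{|\hat\beta+h|<h\}$ are disjoint. For large $\rho$, it follows that
\[
P_+(|\hat\beta-h|\ge h)+P_-(|\hat\beta+h|\ge h)\ge1-\mathrm{TV}(P_+,P_-)>\tfrac12 .
\]
One of the two mixtures therefore has error probability above $1/4$, and so does one of its components.

\textbf{Part (ii).} Let $q=\E\|A'x\|^2=\|\Omega^{1/2}A\|_F^2+\|A'\lambda\|^2$ and $b=\|\Omega^{1/2}\Gamma\|_*$. We have $\mu=\tr(A\Omega)+\lambda'A\lambda$. By (c) and the definition of $J$,
\[
2\mu\ge J+q+b^2\ge2\sqrt{J(q+b^2)} .
\]
Hence $\mu\ge J/2$, $q\le2\mu$, and $q+b^2\le\mu^2/J$.

The matrix $C=\E[xe']=\E[ve']$ lies in $\mathcal B$ and satisfies $C'\Omega^{-1}C\preceq\V(e)\preceq\sigma^2I$. By (b),
\begin{equation}\label{eq:bias}
|\E[x'Ae]|=|\langle A,C\rangle|=|\langle\Omega^{1/2}\Gamma,\Omega^{-1/2}C\rangle|\le\sigma\|\Omega^{1/2}\Gamma\|_* .
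\end{equation}
Lemma~\ref{lem:var}(i) gives $\V(x'Ae)\le2\kappa\sigma^2q$. Thus $\E[(x'Ae)^2]\le2\kappa\sigma^2\mu^2/J$. By Markov's inequality, for every $\epsilon>0$,
\begin{equation}\label{eq:split}
P\Big(|\hat\beta^A-\beta|>\frac{r\sigma}{\sqrt J}\Big)\le\frac{2\kappa}{\epsilon^2r^2}+P(|x'Ax|<\epsilon\mu).
\end{equation}

Take $\epsilon=1/2$, so that the last probability is at most $4\V(x'Ax)/\mu^2$. If $\mathcal L\subseteq\spn(W)$, then $A\lambda=0$ and $x'Ax=(A'x)'v$. Lemma~\ref{lem:var}(i) gives $\V(x'Ax)\le2\kappa\|\Omega\|q\le4\kappa\|\Omega\|\mu$. If $\mathcal L=\R^n$, then $\|I-A\|\le1$, so $0\preceq A_s\preceq2I$. Lemma~\ref{lem:var}(ii) gives $\V(x'Ax)\le8\kappa\|\Omega\|\mu$. In both cases \eqref{eq:upper} follows from $\mu\ge J/2$.

If $A$ is block-diagonal and $A_s\succeq0$, then $\varrho\le\max_i\tr(A_{ii}\Omega_{ii})\le\max_i\mu_i$, and Lemma~\ref{lem:var}(ii) gives the second claim. For the third, we use Theorem 8 of \citet{CW}: if $x$ is log-concave and $f$ is a nonzero polynomial of degree at most two, then $P(|f(x)|\le\epsilon\,\E|f(x)|)\le C\sqrt\epsilon$ with an absolute constant $C$. Apply this to $f(x)=x'Ax$, for which $\E|f(x)|\ge\mu$, and take $\epsilon=r^{-4/5}$ in \eqref{eq:split}.
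\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
The vector $g$ has mean zero, $g_i$ is a function of $x_i$, and $\E[xg']=B\in\mathcal B$. So every member of $\mathcal G_h$ satisfies Assumption~\ref{ass:excl}.

\textbf{Part (i).} In this family, $y=\beta(x-g)+W\delta+u$, and $g$ is a known function of $x$. Give $\beta$ the uniform prior on $[-h,h]$, and give $\delta$ an independent $N(0,\rho^2I)$ prior. Conditionally on $x$, the generalized least squares statistic $\zeta\sim N(\beta,1/p_\rho)$ is sufficient for $\beta$, where
\[
p_\rho=(x-g)'(\sigma^2I+\rho^2WW')^{-1}(x-g).
\]
Suppose $p_\rho>0$, and let $U\sim N(0,1/p_\rho)$ have density $f$. Given $x$, the average probability that $|\hat\beta-\beta|\le r$ is at most
\[
\frac1{2h}\int_\R\ \sup_{c}\int_{|\beta-c|\le r,\ |\beta|\le h}f(\zeta-\beta)\,d\beta\ d\zeta .
\]
For $|\zeta|\le h$, the inner integral is at most $2\Phi(r\sqrt{p_\rho})-1$. For $|\zeta|=h+d$ with $d>0$, it is at most $P(d\le U\le d+2r)$. The integral of this probability over $d>0$ is $\E\min\{\max(U,0),2r\}\le r$. The average is therefore at most $2\Phi(r\sqrt{p_\rho})-1+r/h$, and this bound is immediate if $p_\rho=0$. The bound is concave in $p_\rho$, and $\E[p_\rho]\to\I_x/\sigma^2$ as $\rho\to\infty$. Jensen's inequality completes the proof.

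\textbf{Part (ii).} Put $A_\Omega=(I-\Omega^{-1}B)M$. Then $z=M\lambda+A_\Omega'v$ and $A_\Omega W=0$. The first-order condition for $B$ says that $A_\Omega$ is orthogonal to $\mathcal B$. Hence $A_\Omega\in\mathcal A$ and $\E[z'g]=\langle A_\Omega,B\rangle=0$. Since $z'W=0$,
\[
\frac{z'y}{z'x}-\beta=\frac{z'u-\beta z'g}{\|z\|^2+z'g}.
\]
By Lemma~\ref{lem:var}(i), $\V(z'g)\le2\kappa R_x\I_x$. So $z'g=o_p(\I_x)$ and $hz'g=o_p(\sqrt{\I_x})$. Next, $\|z\|^2=z'\lambda+z'(v-g)$, and $\|\V(v-g)\|\le2(\|\Omega\|+R_x)=o(\I_x)$. The first summand has variance at most $\|\V(v-g)\|\,\|M\lambda\|^2\le\|\V(v-g)\|\,\I_x$. The second has variance at most $2\kappa\|\V(v-g)\|\,\I_x$. Hence $\|z\|^2/\I_x\to1$ in probability. Finally, $z'u$ is $N(0,\sigma^2\|z\|^2)$ given $x$. The joint distribution of $(z,g,u)$ does not depend on $(\beta,\delta)$, so the convergence is uniform.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
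Drop the cluster index. Form the bipartite graph whose edges are the valid pairs $(k,\ell)$ in the cluster, with weight $1\{k\ne\ell\}$. Its perfect matchings are the admissible permutations, so their maximum weight is $\nu$. By Egerv\'ary's theorem \citep[Chapter 17]{Schrijver}, this maximum equals the minimum of the sum of integer vertex potentials, subject to the two potentials of each edge adding up to at least its weight. Writing the potentials as $-a_k$ and $b_\ell$, we obtain integers with
\[
b_k\ge a_k\ \text{ for all }k,\qquad b_\ell\ge a_k+1\ \text{ for every arrow }k\to\ell,\qquad\sum_k(b_k-a_k)\le\nu .
\]
Replace each of these integers by its rank among their distinct values. This preserves all three properties, so we may assume $a_k,b_k\in\{1,\dots,2T\}$.

Let $\zeta_1,\dots,\zeta_{2T},\eta_1,\dots,\eta_T$ be independent standard normal variables. Put $Z_m=2\sum_{j\le m}\zeta_j$, with $Z_0=0$, and define
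\[
\alpha=Z_{2T},\qquad x_k=Z_{a_k-1}+\zeta_{a_k}+\eta_k,\qquad
g_\ell=\begin{cases}x_\ell-\alpha&\text{if }b_\ell=a_\ell,\\ Z_{b_\ell-1}-\alpha&\text{if }b_\ell>a_\ell.\end{cases}
\]
The terms $\eta_k$ give $\V(x)\succeq I$. Every coordinate of $x$ and $g$ has variance at most $8T$, so both covariance matrices have trace at most $8T^2$.

Suppose $b_\ell=a_\ell$. Then $g_\ell=\eta_\ell-\zeta_{a_\ell}-2\sum_{j>a_\ell}\zeta_j$, so $\E[x_\ell g_\ell]=1-1=0$. If $k\to\ell$, then $a_k<a_\ell$, and $x_k$ is independent of $g_\ell$. Also $x_\ell-g_\ell-\alpha=0$.

Suppose $b_\ell>a_\ell$. Then $g_\ell=-2\sum_{j\ge b_\ell}\zeta_j$ is independent of every $x_k$ with $a_k<b_\ell$. This includes $k=\ell$ and every $k$ with $k\to\ell$. Also
\[
x_\ell-g_\ell-\alpha=\eta_\ell-\zeta_{a_\ell}-2\sum_{a_\ell<j<b_\ell}\zeta_j ,
\]
which has variance $2+4(b_\ell-a_\ell-1)\le4(b_\ell-a_\ell)$. Summing over $\ell$ proves the last claim.
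\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
\textbf{Part (i).} Draw $(x_i,g_i,\alpha_i)$ from Lemma~\ref{lem:walk} independently across clusters. Let $\Omega=\V(x)\in\mathcal S$, $B=\E[xg']\in\mathcal B$, and $\theta=(\Omega,0,B)$. Since $\E[g\mid x]=B'\Omega^{-1}x$, and $M$ annihilates the cluster indicators,
\begin{equation}\label{eq:DR}
\begin{gathered}
D(\theta)=\E\big\|\E[M(x-g)\mid x]\big\|^2\le\sum_i\E\|x_i-g_i-\alpha_i\one\|^2\le4\nu,\\
R(\theta)\le\|\V(g)\|\le8\bar T^2 .
\end{gathered}
\end{equation}
Lemma~\ref{lem:dual} gives both bounds. If $\nu=0$, then $(\Omega-B)M=0$. For $A\in\mathcal A$ we then have $\E[x'Ax]=\langle A,\Omega-B\rangle=\langle A,(\Omega-B)M\rangle=0$.

\textbf{Part (ii).} We use the following observation. If $A\in\mathcal A$ satisfies
\begin{equation}\label{eq:accr}
a'Aa\ge\|A'a\|^2\quad\text{for all }a\in\R^n,
\end{equation}
then $(A,0)$ is feasible for $\mathcal L=\R^n$ and $A_s\succeq0$. Moreover, $J(A,0)\ge\inf_{\mathcal S}\tr(A\Omega)\ge\tr(A)$.

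Since $\Pi$ is orthogonal, $LL'=L'L=(L+L')/2$. Therefore
\begin{equation}\label{eq:normal}
a'La=\|La\|^2=\|L'a\|^2,\qquad\|L\|\le1,\qquad\tr(L)=\nu(\pi)/2 .
\end{equation}
The matrix $L$ is block-diagonal, vanishes on free pairs, and annihilates the cluster indicators. So $L\in\mathcal A$, and it satisfies \eqref{eq:accr}.

\textbf{Part (iii).} We construct a matrix that annihilates $W$ and has the same diagonal blocks $L_i$ as $L$. The kernel of $L$ consists of the vectors that are constant on the cycles of $\pi$. Each column of $W$ is the sum of such a vector and an element of $\spn(\tilde W)$. If the demeaned controls vanish, then $LW=0$ and the argument of part (ii) applies. Otherwise $G=\tilde W'L'L\tilde W$ is positive definite, because $\spn(\tilde W)$ is orthogonal to the kernel of $L$.

For a block-diagonal $Y$ with blocks $Y_i$ and $\|Y\|\le1/3$, put $H=L+LYL$ and $\Xi=\tilde W'H\tilde W$. By \eqref{eq:normal},
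\begin{equation}\label{eq:H}
a'Ha\ge\tfrac23\|La\|^2,\qquad\|H'a\|\le\tfrac43\|La\|\qquad\text{for all }a .
\end{equation}
So the symmetric part of $G^{-1/2}\Xi G^{-1/2}$ is at least $\frac23I$. Hence $\Xi$ is invertible and $\|\tilde W_i\Xi^{-1}\tilde W_i'\|\le\frac32\varepsilon(\pi)$. Define a block-diagonal matrix $f(Y)$ by
\[
f(Y)_i=(I+Y_iL_i)\,\tilde W_i\Xi^{-1}\tilde W_i'\,(I+L_iY_i).
\]
The map $f$ is continuous, and $\|f(Y)\|\le\frac{16}{9}\cdot\frac32\cdot\frac18=\frac13$. By Brouwer's theorem it has a fixed point $Y$. For this $Y$, put
\[
A=H-H\tilde W\Xi^{-1}\tilde W'H .
\]
Then $A\tilde W=0$, and $A$ annihilates the kernel of $L$ because $H$ does. Thus $AW=0$. The blocks of $H$ are $H_i=L_i(I+Y_iL_i)=(I+L_iY_i)L_i$, so
\[
A_{ii}=H_i-L_if(Y)_iL_i=H_i-L_iY_iL_i=L_i .
\]
All free pairs lie in the diagonal blocks. Hence $A\in\mathcal A$ and $\tr(A)=\nu(\pi)/2$.

For $a\in\R^n$, let $\tilde a=a-\tilde W(\Xi')^{-1}\tilde W'H'a$. Then $A'a=H'\tilde a$. Since $\tilde W'A'=0$, we also have $a'A'a=\tilde a'A'a=\tilde a'H'\tilde a$. By \eqref{eq:H},
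\[
a'Aa\ge\tfrac23\|L\tilde a\|^2\ge\tfrac38\|H'\tilde a\|^2=\tfrac38\|A'a\|^2 .
\]
So $\frac38A$ satisfies \eqref{eq:accr}, and $\I_0\ge\frac38\tr(A)=3\nu(\pi)/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nickell}]
\textbf{Upper bound on $\I$.} Here $\nu_i=0$ for every cluster. Use Lemma~\ref{lem:walk} in the clusters with $T_i\le\tau$. In the others take $x_i\sim N(0,I)$, $g_i=0$, and $\alpha_i=0$. As in \eqref{eq:DR}, $R\le8\tau^2$ and $D\le n_{\tau+1}$. By the definition of $\tau$, $n_{\tau+1}<(\tau+1)^2\le\frac94\tau^2$. Lemma~\ref{lem:dual} gives $\I\le11\tau^2$.

\textbf{The identities \eqref{eq:ident}.} Fix a cluster and drop its index. Write $d_t=x_t-\bar x$ and $\Delta_t=x_t-x_{t-1}$, with $\Delta_1=0$. Summation by parts and $\sum_td_t=0$ give
\[
\sum_t(t-1)^2\Delta_t=T^2d_T-\sum_t(2t-1)d_t,\qquad\sum_t\sum_{s<t}(x_t-x_s)=\sum_t(2t-1)d_t .
\]
Adding these proves the first identity. For $t\ge2$ we have $2\Delta_td_t=\Delta_t^2+d_t^2-d_{t-1}^2$. Also $\sum_{s<t}d_sd_t=-\frac12\sum_td_t^2$, where the sum on the left is over all pairs. Therefore
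\begin{align*}
\sum_t(t-1)^2\Delta_td_t&=\tfrac12\sum_t(t-1)^2\Delta_t^2+\tfrac12T^2d_T^2-\sum_t(t-\tfrac12)d_t^2,\\
\sum_td_t\sum_{s<t}(x_t-x_s)&=\sum_t(t-\tfrac12)d_t^2 .
\end{align*}
Adding these proves the second identity. It reads $\sum_tz_td_t=(Q+d_T^2)/2$, where $Q=T^{-2}\sum_t(t-1)^2\Delta_t^2$.

\textbf{Size of the instrument.} The vector with entries $(t-1)^2\Delta_t/T^2$ has squared norm at most $Q$. Next, $\sum_{s<t}(x_t-x_s)=\sum_{s\le t}(s-1)\Delta_s$, and by the Cauchy--Schwarz inequality its square is at most $(t-1)T^2Q$. So the vector with entries $T^{-2}\sum_{s<t}(x_t-x_s)$ has squared norm at most $Q/2$. Together,
\begin{equation}\label{eq:znorm}
\|z\|^2\le(1+2^{-1/2})^2Q\le3Q\le6\sum_tz_td_t .
\end{equation}

\textbf{Lower bound on $\I$.} Write $z_i=Z_ix_i$, where $Z_i$ is lower triangular. For the clusters with $T_i\ge\tau$, put
\[
\tilde A_{ii}=Z_i'(I-\one\one'/T_i),\qquad\tilde\Gamma_{ii}=-Z_i'\one\one'/T_i ,
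\]
and set all other blocks to zero. Then $\hat\beta^z=\hat\beta^{\tilde A}$ and $\tilde AW=0$. The blocks of $\tilde A-\tilde\Gamma$ are upper triangular, so $\tilde A-\tilde\Gamma$ vanishes on free pairs. By \eqref{eq:znorm}, $\|\tilde A'a\|^2\le6\,a'\tilde Aa$ for every $a\in\R^n$. In particular $\tilde A+\tilde A'\succeq0$.

Fix $\Omega\in\mathcal S$, and let $m_i=\tr(\tilde A_{ii}\Omega_{ii})$ and $m=\sum_im_i$, with sums over the retained clusters. Since $\Omega\succeq I$, each difference $x_{it}-x_{i,t-1}$ has variance at least 2. By \eqref{eq:ident} and $T_i\ge2$,
\[
m_i\ge\frac{(T_i-1)(2T_i-1)}{6T_i}\ge\frac{T_i}8,\qquad \V(x_{iT_i}-\bar x_i)\le2m_i .
\]
The block $\tilde\Gamma_{ii}$ has rank one, and $x_i'Z_i'\one=x_{iT_i}-\bar x_i$. So $\|\Omega_{ii}^{1/2}\tilde\Gamma_{ii}\|_*^2=\V(x_{iT_i}-\bar x_i)/T_i\le2m_i/T_i$. Using the Cauchy--Schwarz inequality and $1/T_i\le T_i/\tau^2$, we obtain
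\[
\|\Omega^{1/2}\tilde\Gamma\|_*^2\le2m\sum_i\frac1{T_i}\le\frac{2mn_\tau}{\tau^2},\qquad\|\Omega^{1/2}\tilde A\|_F^2\le6m,\qquad m\ge\frac{n_\tau}8 .
\]
Let $c=(6+2n_\tau/\tau^2)^{-1}$ and $(A,\Gamma)=(c\tilde A,c\tilde\Gamma)$. Since $c\le1/6$, we have $2a'Aa-\|A'a\|^2\ge0$ for all $a$. So the pair is feasible for $\mathcal L=\R^n$, and $\hat\beta^A=\hat\beta^z$. The expression in braces in \eqref{eq:program} is at least
\[
2cm-c^2m\Big(6+\frac{2n_\tau}{\tau^2}\Big)=cm\ge\Big(\frac{48}{n_\tau}+\frac{16}{\tau^2}\Big)^{-1}\ge\frac{\tau^2}{64},
\]
where the last step uses $n_\tau\ge\tau^2$.
\end{proof}

\end{document}
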